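\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Grading compressed local algebras by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Rossi proved that an extremal Artin Gorenstein local $K$-algebra of socle degree $s\le 4$ is isomorphic to its associated graded ring, and Jelisiejew later gave a second proof. Both proofs work in Macaulay's inverse system. We give a short proof inside the algebra: one change of generators removes the socle component from every monomial of degree $s-1$, and this makes the relations homogeneous. The argument treats $s=3$ and $s=4$ together, uses no earlier result on compressed algebras, and is valid over any field in which $s-1\neq0$. It also applies to all compressed algebras of socle degree $3$. For non-Gorenstein algebras of socle degree $4$, an example of length $10$ shows that two further assertions in the arXiv version of the paper of Elias and Rossi need an extra hypothesis, and we prove corrected statements.
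\end{abstract}

\section{Compressed algebras and canonical gradings}

Let $K$ be a field and let $R=K[[X_1,\dots,X_n]]$, with maximal ideal $\M$. We consider Artin quotients $A=R/I$ with $I\subseteq\M^2$ and $n\ge1$. The classes $x_1,\dots,x_n$ of the variables minimally generate the maximal ideal $\m$ of $A$. The \emph{socle degree} $s$ is defined by $\m^s\ne0=\m^{s+1}$. The algebra is \emph{Gorenstein} if $\Soc(A)=0:\m$ has dimension one, and then $\Soc(A)=\m^s$. We put
$$
r_i=\binom{n+i-1}{i},\qquad h_i=\dim_K\m^i/\m^{i+1},\qquad
e_i=\dim_K\frac{\Soc(A)\cap\m^i}{\Soc(A)\cap\m^{i+1}}.
$$
The sequences $(h_0,\dots,h_s)$ and $(e_0,\dots,e_s)$ are the \emph{Hilbert function} and the \emph{socle type} of $A$. The \emph{initial degree} $v$ is the least $i$ with $h_i<r_i$, or equivalently the largest $i$ with $I\subseteq\M^i$. For $i<v$ the monomials of degree $i$ in $x_1,\dots,x_n$ form a basis of $\m^i/\m^{i+1}$. In particular $e_i=0$ for $i<v-1$.

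Iarrobino \cite{Iar84} introduced compressed algebras as the algebras of largest length with a prescribed embedding dimension and socle type. We use their numerical description, as in \cite[Definition 1.2 and formula (1)]{ER15}. All references to \cite{ER15} are to its arXiv version.

\begin{definition}\label{compressed}
The algebra $A$ is \emph{compressed} if
$$
h_i=\sum_{u\ge i}e_u\,r_{u-i}\quad\text{for } i\ge v,
\qquad\text{and}\qquad
e_{v-1}=\max\Big\{0,\ r_{v-1}-\sum_{u\ge v}e_u\,r_{u-v+1}\Big\}.
$$
A Gorenstein algebra is \emph{extremal}, or compressed, if $h_i=\min\{r_i,r_{s-i}\}$ for $0\le i\le s$.
\end{definition}

Thus the extremal Gorenstein algebras of socle degree $3$ and $4$ are the Gorenstein algebras with Hilbert function
\begin{equation}\label{HF}
(1,n,n,1)\qquad\text{and}\qquad \Big(1,n,\tbinom{n+1}{2},n,1\Big).
\end{equation}
The next notion goes back to Emsalem \cite{Ems78}.

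\begin{definition}
The algebra $A$ is \emph{canonically graded} if it is isomorphic, as a $K$-algebra, to $\gr_\m(A)=\bigoplus_i\m^i/\m^{i+1}$.
\end{definition}

A standard graded algebra is its own associated graded ring. So $A$ is canonically graded as soon as $\m$ has generators $z_1,\dots,z_n$ whose ideal of relations in $K[X_1,\dots,X_n]$ is homogeneous. If $I\subseteq\M^s$, the $x_i$ already have this property, because $I$ is then generated by $\M^{s+1}$ and forms of degree $s$. This settles every algebra with $s\le2$.

\medskip
Over an algebraically closed field of characteristic zero, Elias and Rossi proved that extremal Gorenstein algebras are canonically graded for $s=3$ in \cite{ER12} and for $s=4$ in \cite[Theorem 3.1]{ER15}. De Stefani \cite{DeS14} did the same for compressed level algebras with $s=3$. These proofs transfer a substitution $x_i\mapsto x_i+(\text{quadric})$ to the inverse system, and show that the resulting linear system is solvable by analysing its block matrix.

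The simplest earlier proof we know is Jelisiejew's \cite[Proposition 1.1 and Section 3.2]{Jel17}, valid in characteristic different from $2$ and $3$. He describes the action of automorphisms and units of $R$ on dual socle generators, together with the tangent spaces to the orbits, and deduces the theorem from this description. For $s=3$ he also writes down the substitution explicitly \cite[Example 2.16]{Jel17}.

We keep the quadratic substitution of Elias and Rossi but compute its effect in $A$ itself. For Gorenstein algebras with $s=3$, our choice of substitution is essentially the transpose of Jelisiejew's, including the factor $1/2$. The other device we use, a linear projection onto the socle, is standard; see for instance \cite{FIKK11,FK12}. What is gained is that inverse systems, matrices and orbits all disappear, and nothing has to be known in advance about $\gr_\m(A)$. The complete proof of the main result, Theorem~\ref{main}, consists of Proposition~\ref{key} and one dimension count.

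\section{Changes of generators in Artin local algebras}

In this section $s\ge3$ and $d=s-1$. Since $\m^2\m^{d-1}=\m^s$ and $\m^2\m^d=0$, multiplication defines a $K$-linear map
$$
\mu:\m^2\longrightarrow\Hom_K(\m^{d-1}/\m^d,\ \m^s),\qquad \mu(q)(\overline w)=qw .
$$

\begin{proposition}\label{key}
Assume that $d\ne0$ in $K$, that $I\subseteq\M^d$, and that $\mu$ is surjective. Then $A$ is canonically graded.
\end{proposition}

\begin{proof}
Fix a $K$-linear map $\lambda:A\to\m^s$ which is the identity on $\m^s$. The monomials of degree $d-1$ in $x_1,\dots,x_n$ form a basis of $\m^{d-1}/\m^d$, and $\mu$ is surjective. Hence there are $q_1,\dots,q_n\in\m^2$ with
$$
q_i\,w=\lambda(x_i\,w)\qquad\text{for every monomial $w$ of degree $d-1$.}
$$
Take as new generators of $\m$ the elements
$$
z_i=x_i-\frac{q_i}{d}.
$$
Let $u=x_{i_1}\cdots x_{i_d}$ and expand the corresponding product of the $z_i$. The terms with two or more factors $q_i$ lie in $\m^{d+2}=0$, so
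\begin{equation}\label{identity}
z_{i_1}\cdots z_{i_d}
=u-\frac1d\sum_{k=1}^d q_{i_k}\prod_{l\ne k}x_{i_l}
=u-\frac1d\sum_{k=1}^d\lambda(u)
=u-\lambda(u).
\end{equation}
Therefore $\lambda$ vanishes on all forms of degree $d$ in $z_1,\dots,z_n$.

Now let $f\in K[X_1,\dots,X_n]$ satisfy $f(z)=0$, and let $f_j$ be its homogeneous component of degree $j$. For $j<d$ the monomials of degree $j$ in the $z_i$ form a basis of $\m^j/\m^{j+1}$, because $z_i\equiv x_i$ modulo $\m^2$. So $f_j=0$ for $j<d$. For $j>s$ we have $f_j(z)\in\m^{s+1}=0$. What remains is
$$
f_d(z)+f_s(z)=0 .
$$
Applying $\lambda$ gives $f_s(z)=0$, and then $f_d(z)=0$. Thus the ideal of relations among the $z_i$ is homogeneous.
\end{proof}

The following obstruction is needed only for the examples.

\begin{lemma}\label{obstruction}
Suppose that there is $y\in\m$ such that $(y-q)^d$ is a nonzero element of $\m^s$ for every $q\in\m^2$. Then $A$ is not canonically graded.
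\end{lemma}

\begin{proof}
If $A=\bigoplus_iA_i$ were standard graded, then $\m=A_1\oplus\m^2$ and $\m^s=A_s$. Choosing $q\in\m^2$ with $y-q\in A_1$, we would get $(y-q)^d\in A_d\cap A_s=0$.
\end{proof}

\section{Compressed algebras of socle degree at most four}

In Theorems~\ref{main} and~\ref{types} we assume, when $s\ge3$, that $s-1\ne0$ in $K$. This is automatic in characteristic zero, the setting of \cite{ER15}.

\begin{theorem}[Elias--Rossi]\label{main}
Every extremal Artin Gorenstein local $K$-algebra $A$ of socle degree $s\le4$ is canonically graded.
\end{theorem}

\begin{proof}
We may assume that $s$ is $3$ or $4$. By (\ref{HF}) we have $I\subseteq\M^{s-1}$ and $\dim_K\m^{s-1}=n+1$. The linear map
$$
(0:\m^2)\longrightarrow\Soc(A)^n,\qquad a\longmapsto(ax_1,\dots,ax_n),
$$
has kernel $\Soc(A)$, so $\dim_K(0:\m^2)\le n+1$. Since $\m^{s-1}\subseteq 0:\m^2$, it follows that
$$
0:\m^2=\m^{s-1}.
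$$
As $\m^s\cong K$, the image of $\mu$ is a space of linear functionals on $\m^{s-2}/\m^{s-1}$. The last equality says that these functionals have no common zero other than $0$, so they fill the dual space. Hence $\mu$ is surjective, and Proposition~\ref{key} applies.
\end{proof}

We turn to other socle types. Theorem 3.2 of \cite{ER15} asserts that a compressed algebra is canonically graded if $s\le3$, if $s=4$ and $e_4=1$, or if $s=4$ and $n=2$. We recover the first case, which contains De Stefani's theorem. The other two cases are false as stated, by Example~\ref{counter}, and the next theorem adds a hypothesis to each.

\begin{theorem}\label{types}
A compressed algebra $A$ is canonically graded under each of the following conditions:
\begin{enumerate}
\item[(1)] $s\le3$;
\item[(2)] $s=4$, $e_4=1$, and the multiplication pairing $\m^2/\m^3\times\m^2/\m^3\to\m^4$ is nondegenerate;
\item[(3)] $s=4$, $n=2$, and $(e_3,e_4)\ne(1,1)$.
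\end{enumerate}
\end{theorem}

\begin{proof}
The case $v\ge s$ was settled in Section 1, so we assume $2\le v<s$.

(1) Here $s=3$ and $v=2$, so $h_2=e_2+ne_3$ and $h_3=e_3$. The kernel of $\mu$ is $\Soc(A)\cap\m^2$, of dimension $e_2+e_3$. The rank of $\mu$ is therefore
$$
(h_2+h_3)-(e_2+e_3)=ne_3=\dim_K\Hom_K(\m/\m^2,\m^3),
$$
and Proposition~\ref{key} applies.

In the remaining cases $s=4$. Then $v=3$, since $v=2$ would give $r_2>h_2\ge e_4r_2\ge r_2$.

(2) We have $I\subseteq\M^3$ and $\m^4\cong K$. Nondegeneracy of the pairing means that $\mu$ is surjective, so Proposition~\ref{key} applies again.

(3) From $e_3+2e_4=h_3<r_3=4$ and $(e_3,e_4)\ne(1,1)$ we get $e_4=1$ and $e_3=0$. Definition~\ref{compressed} gives $e_2=\max\{0,3-3\}=0$, and $e_0=e_1=0$ because $v=3$. So $A$ is Gorenstein with Hilbert function $(1,2,3,2,1)$, and Theorem~\ref{main} concludes the proof.
\end{proof}

The extra hypotheses in (2) and (3) cannot be dropped, over any field.

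\begin{example}\label{counter}
In $B=K[[X,Y]]/(X^4,X^2Y^2,XY^3,Y^4)$, which has length $11$, the element $Y^3-X^3Y$ lies in the socle. Let $A=B/(Y^3-X^3Y)$. It has the basis
$$
1;\qquad x,\ y;\qquad x^2,\ xy,\ y^2;\qquad x^3,\ x^2y,\ xy^2;\qquad x^3y=y^3,
$$
and its Hilbert function is $(1,2,3,3,1)$. Multiplication by $x$ kills $x^3$, $xy^2$, $x^3y$ and sends the other basis elements to distinct basis elements. Multiplication by $y$ kills $xy^2$ and $x^3y$, but not $x^3$. Hence $\Soc(A)$ is spanned by $xy^2$ and $x^3y$, and the socle type is $(0,0,0,1,1)$. We have $v=3$, $h_3=e_3+2e_4$, $h_4=e_4$ and $e_2=\max\{0,3-5\}$. So $A$ is compressed, with $s=4$, $e_4=1$ and $n=2$.

On the other hand $y^2\m^2=0$ and $\m^5=0$. For every $q\in\m^2$ this gives
$$
(y-q)^3=y^3=x^3y\in\m^4\setminus\{0\}.
$$
By Lemma~\ref{obstruction}, $A$ is not canonically graded.

The proof of \cite[Theorem 3.2]{ER15} reduces to the Gorenstein algebra defined by the dual generator of degree $4$, and needs that algebra to be extremal. This can fail even though $A$ is compressed. Here that algebra can be taken to be $A/(y^2-x^3)$, the non-graded algebra of \cite[Example 3.3(b)]{ER15}, with Hilbert function $(1,2,2,2,1)$. A similar obstruction is used for non-extremal Gorenstein algebras by Masuti and Rossi \cite{MR18}.
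\end{example}

Jelisiejew \cite{Jel17} showed that the Elias--Rossi theorem can fail in characteristics $2$ and $3$. The next example illustrates the substitution of Proposition~\ref{key}, and shows that $s-1\neq0$ is exactly the condition on $K$ that Theorem~\ref{main} requires.

\begin{example}
For $d\in\{2,3\}$ consider the complete intersection
$$
A=K[[X,Y]]/(X^3,\ Y^d-X^2Y^{d-1}).
$$
The initial forms of the two equations are a regular sequence, so $\gr_\m(A)=K[X,Y]/(X^3,Y^d)$. Thus $A$ is extremal Gorenstein of socle degree $s=d+1$, and $y^d=x^2y^{d-1}$ spans $\m^s$.

If $d\ne0$ in $K$, then $z=y-x^2/d$ satisfies $z^d=0$, and the generators $x,z$ identify $A$ with $\gr_\m(A)$. If $K$ has characteristic $d$, then $(y-q)^d=y^d-q^d=y^d$ for every $q\in\m^2$, since $\m^{2d}=0$. In this case $A$ is not canonically graded, by Lemma~\ref{obstruction}.
\end{example}

\begin{remark}
Proposition~\ref{key} holds for every $s\ge3$, and the bound $s\le4$ enters only through its hypotheses. An extremal Gorenstein algebra with $n\ge2$ and $s\ge5$ has $h_{s-2}=r_2<r_{s-2}$. It therefore has relations of order less than $s-1$, which the identity (\ref{identity}) does not control. For $s=5$ the conclusion of Theorem~\ref{main} does fail, by \cite[Example 3.4]{ER15}.
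\end{remark}

\begin{thebibliography}{9}

\bibitem{DeS14}
A. De Stefani, \emph{Artinian level algebras of low socle degree}, Comm. Algebra \textbf{42} (2014); arXiv:1208.3506.

\bibitem{ER12}
J. Elias and M. E. Rossi, \emph{Isomorphism classes of short Gorenstein local rings via Macaulay's inverse system}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4589--4604; arXiv:0911.3565.

\bibitem{ER15}
J. Elias and M. E. Rossi, \emph{Analytic isomorphisms of compressed local algebras}, Proc. Amer. Math. Soc. \textbf{143} (2015), 973--987; arXiv:1207.6919.

\bibitem{Ems78}
J. Emsalem, \emph{G\'eom\'etrie des points \'epais}, Bull. Soc. Math. France \textbf{106} (1978), 399--416.

\bibitem{FIKK11}
G. Fels, A. Isaev, W. Kaup and N. Kruzhilin, \emph{Isolated hypersurface singularities and polynomial realizations of affine quadrics}, arXiv:1007.4356.

\bibitem{FK12}
G. Fels and W. Kaup, \emph{Nilpotent algebras and affinely homogeneous surfaces}, Math. Ann. \textbf{353} (2012); arXiv:1101.3088.

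\bibitem{Iar84}
A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem{Jel17}
J. Jelisiejew, \emph{Classifying local Artinian Gorenstein algebras}, Collect. Math. \textbf{68} (2017), 101--127; arXiv:1511.08007 (numbering as in the arXiv version).

\bibitem{MR18}
S. K. Masuti and M. E. Rossi, \emph{Artinian level algebras of socle degree 4}, J. Algebra \textbf{507} (2018); arXiv:1701.03180.

\end{thebibliography}

\end{document}
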